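\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Shock fluctuations in ASEP at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study a second class particle at a shock of the asymmetric simple exclusion process (ASEP), for every fixed asymmetry. For two blocks of particles of total width $M$ we find its limit law when $M\gg t^{2/3}$, $M\asymp t^{2/3}$ and $1\ll M\ll t^{2/3}$. In the first and last regimes we also find the joint law at several times. For macroscopic shocks we treat general deterministic initial conditions and any number of merging characteristics. The limit is then an explicit function of independent KPZ fixed points. The main step is to show that ASEP height functions are asymptotically independent along any directions that differ by much more than $t^{-1/3}$.
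\end{abstract}

\section{Introduction and main results}

In the asymmetric simple exclusion process (ASEP) each site of $\Z$ holds at most one particle. Particles attempt jumps to the right at rate $p$ and to the left at rate $q$, where $0\le q<p$, and an attempt fails if its target is occupied. We fix the unit of time by $p-q=1$. The case $q=0$ is TASEP. A second class particle acts as a particle towards holes and as a hole towards the other particles. Its position $X(t)$ is the standard microscopic location of a shock.

For Bernoulli initial data, $X(t)$ has Gaussian fluctuations of order $t^{1/2}$ at a shock~\cite{FF94}. For deterministic data the fluctuations come from the dynamics along the characteristics that enter the shock. In TASEP this is well understood. Product laws were found in~\cite{FN15,FN20}, the law of $X(t)$ in~\cite{FGN19}, and its process limit in~\cite{FN24}. Bufetov and Ferrari~\cite{BF22} considered shocks made by blocks of width $t^\delta$. They obtained a difference of two independent GUE Tracy--Widom variables for $\delta\in(2/3,1]$ and a Gaussian law for $\delta<2/3$. The case $\delta=2/3$ is in~\cite{BB21}. They also pointed out that their method does not reach $q>0$, where the height function has no exact concatenation property.

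For $q>0$, Nejjar~\cite{N20,N21} obtained GUE laws, in a double limit, at a special shock where the density jumps from $0$ to $1$. Aggarwal, Corwin and Hegde proved convergence of ASEP to the Airy sheet and to the KPZ fixed point around any one characteristic direction~\cite{ACHa,ACHb}. A shock involves at least two directions at once. The decoupling in~\cite[Corollary 2.15]{ACHa} separates the directions only after the scaling limit has been taken, and the decoupling of height functions in~\cite{FG25} is for TASEP. Recently Bufetov and Dordzhiev~\cite{BD26} found an exact formula for the law of $X(t)$ and applied it to rarefaction fans. They announce work in progress on shocks, which we have not seen.

Here we treat all $q\ge0$. Take first the initial condition of~\cite{BF22}: particles on $z<-M_-$ and on $1\le z\le M_+$, and a second class particle at $0$. Let $M=M_-+M_+$, which need not be a power of $t$. Theorem~\ref{thmBlocks} gives the following.
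\begin{itemize}
\item[(a)] If $M\gg t^{2/3}$, then $X(t)$ fluctuates on the scale $t^{4/3}/M$ like a difference of two independent GUE variables. The fluctuations at different macroscopic times are independent.
\item[(b)] If $M\asymp t^{2/3}$, the limit is an increment of the Airy$_2$ process.
\item[(c)] If $1\ll M\ll t^{2/3}$, the fluctuations are Gaussian on the scale $t/\sqrt M$. The trajectory is asymptotically a straight line with random slope.
\end{itemize}
The multi-time statements are not in~\cite{BF22} even for $q=0$. Theorem~\ref{thmGeneral} covers general deterministic initial conditions for which $k\ge2$ characteristics meet at a macroscopic shock. It extends to ASEP the colliding shocks of~\cite{BF22}, the GOE--GOE law of~\cite{FGN19} and the process limit of~\cite{FN24}.

Both theorems rest on Theorem~\ref{thmDecoupling}: height functions along directions that differ by much more than $t^{-1/3}$ are asymptotically independent. The scale is optimal, since at $t^{-1/3}$ one sees the Airy$_2$ process. In~\cite{BF22} such a statement is proved by localizing geodesics. We use no geodesics. By slow decorrelation~\cite{CFP12}, each of two height functions is almost invariant under short translations along its own characteristic. Composing two such translations gives a purely spatial shift of one relative to the other. Their covariance is therefore unchanged if one of them is replaced by a spatial average. We show that this average is almost deterministic, and the FKG inequality turns vanishing covariance into independence. We also prove the concatenation property for ASEP with an error $O(\log^2t)$ (Proposition~\ref{propConcat}). For the analogous error in particle positions, \cite{FL24} proves $o(t^{1/3})$ and finds order one numerically.

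We leave two things open. As in~\cite{BF22}, the densities next to the shock are assumed to stay away from $0$ and $1$. Also, Theorem~\ref{thmGeneral} is for shocks of macroscopic strength, because we use the Airy sheet limit of~\cite{ACHa}, which is stated for a fixed direction. Theorem~\ref{thmDecoupling} and parts (a) and (c) of Theorem~\ref{thmBlocks} do not use that limit.

\paragraph{Outline.} Section~\ref{secFinite} relates $X(t)$ to two height functions at finite time. Section~\ref{secMain} states the main theorems and derives them from the results of the following two sections. Section~\ref{secTools} contains the concatenation property and the comparison with stationary ASEP. Section~\ref{secHeight} proves decoupling and local Gaussianity. The results we quote are stated in Appendix~\ref{app}.

\section{Finite time relations}\label{secFinite}

\subsection{Height functions}

A profile is a function $h:\Z\to\R$ with $h(x)-h(x-1)=1-2\eta(x)$, where $\eta(x)\in\{0,1\}$ is the occupation variable. Each $x\in\Z$ carries a right clock and a left clock, which are independent Poisson processes of rates $p$ and $q$. When they ring, $h(x)$ is replaced by
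\[
\min\{h(x-1),h(x+1)\}+1\qquad\text{and}\qquad \max\{h(x-1),h(x+1)\}-1,
\]
respectively. We call the resulting process $h(x,t)$ a solution. All solutions use the same clocks, and initial conditions are independent of the clocks. The updates commute with adding constants and preserve both orders $h\le h'$ and $\eta\le\eta'$. A right ring can only raise $h$, and a left ring can only lower it.

Let $h(y,s;\cdot,t)$ be the solution started at time $s$ from the step profile $|\cdot-y|$. By monotonicity $h(y,s;x,t)$ is $1$-Lipschitz in $y$ as well as in $x$, and every solution satisfies
\begin{equation}\label{eqSub}
h(x,t)\le h(y,s)+h(y,s;x,t).
\end{equation}
Non-integer positions are rounded down. This changes heights by $O(1)$ only. Put
\[
H(\alpha)=\begin{cases}\frac12(1+\alpha^2),&|\alpha|\le1,\\ |\alpha|,&|\alpha|>1,\end{cases}
\qquad
\begin{aligned}
\sigma(\alpha)&=2^{-1/3}(1-\alpha^2)^{2/3},\\
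\kappa(\alpha)&=2^{1/3}(1-\alpha^2)^{1/3}.
\end{aligned}
\]
A segment $\Gamma=(y,s;x,s+T)$ has duration $T$ and velocity $\alpha=(x-y)/T$. Its rescaled height is
\[
\hat h(\Gamma)=T^{-1/3}\big(h(\Gamma)-TH(\alpha)\big).
\]
Throughout, $K$ is a compact subset of $(-1,1)$, and constants may depend on $p,q,K$. We write $O_\Pb(1)$ for a tight family and $o_\Pb(1)$ for one that tends to zero in probability. Finally let $\langle d\rangle_T=\min\{d^2/T,T\}$. For $\alpha\in K$ and $d=x-\alpha T$,
\begin{equation}\label{eqConvex}
TH(x/T)-TH(\alpha)-\alpha d\ \ge\ c\min\{d^2/T,|d|\}\ \ge\ c\langle d\rangle_T .
\end{equation}

\subsection{Discrepancies and the second class particle}

Let $\eta^-\le\eta\le\eta^+$ be three coupled processes. A discrepancy is a site where $\eta^-\ne\eta^+$. We call it occupied or empty according to its value in $\eta$. An inversion is a pair formed by an occupied discrepancy and an empty discrepancy to its right. The next lemma is a form of the well-known blocking measure bound; compare~\cite{BS09,ACG23}.

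\begin{lem}\label{lemInv}
If there is no inversion at time $0$, the number $N_t$ of inversions at time $t$ satisfies $\Pb(N_t\ge n)\le Ce^{-cn}$. The constants $C,c>0$ depend only on $q/p$.
\end{lem}

\begin{proof}
Label the positions $d_k(t)$ of the discrepancies in increasing order, and let $a_k(t)=\eta_t(d_k(t))$. The values $a_k$ change only when a clock rings on a bond joining two discrepancies. Such rings do not affect $(\eta^-,\eta^+)$. So, given the whole trajectory of this pair, $(a_k)$ is an exclusion process with rates $p,q$ in which the bond $(k,k+1)$ is open only while $d_{k+1}=d_k+1$.

The configurations reachable from the initial one $a^0$ correspond injectively to integer partitions, the size of the partition being the number ${\rm inv}(a)$ of inversions. The finite measure $\pi(a)=(q/p)^{{\rm inv}(a)}$ is reversible for each bond separately. It is therefore invariant, whichever bonds are open. Since $\pi(a^0)=1$, this gives $\Pb(a(t)=a)\le\pi(a)$. The claim follows because $n$ has $e^{O(\sqrt n)}$ partitions.
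\end{proof}

\begin{prop}\label{propMin}
Let $h^-,h^+$ be solutions such that $D=\frac12(h^+-h^-)$ is integer valued and nonincreasing in $x$ at time $0$. Let $h$ be the solution started from their minimum. Then
\[
0\le\min\{h^-(x,t),h^+(x,t)\}-h(x,t)\le2N_t\qquad\text{for all }x,
\]
where $N_t$ has the tail bound of Lemma~\ref{lemInv}.
\end{prop}

\begin{proof}
If $D(\cdot,0)$ never vanishes, it has constant sign and $h$ is one of $h^\pm$. Otherwise the three configurations satisfy the hypothesis of Lemma~\ref{lemInv}, and
\begin{equation}\label{eqCount}
\begin{aligned}
\tfrac12(h^--h)(x,t)&=\#\{\text{occupied discrepancies in }(-\infty,x]\},\\
\tfrac12(h^+-h)(x,t)&=\#\{\text{empty discrepancies in }(x,\infty)\}.
\end{aligned}
\end{equation}
Indeed, these identities hold at time $0$, and a jump across $(x,x+1)$ changes both sides equally. The product of the two integers in~\eqref{eqCount} is at most $N_t$, hence so is the smaller one.
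\end{proof}

Now put a second class particle at $y_*$, and let $h_0$ be the initial profile in which it counts as a hole. Let $h^\pm$ be the solutions with
\begin{equation}\label{eqHpm}
h^-(x,0)=\min_{y\le y_*}\{h_0(y)+|x-y|\},\qquad h^+(x,0)=\min_{y\ge y_*}\{h_0(y)+|x-y|\},
\end{equation}
and let $D=\frac12(h^+-h^-)$. For TASEP the next relation holds with no error~\cite{FN24}.

\begin{prop}\label{propSecond}
There are integer random variables $\ell_t$, with exponential tails uniformly in $t$ and $h_0$, such that for all $x\in\Z$,
\[
X(t)>x\quad\Longleftrightarrow\quad D(x,t)\ge1-\ell_t .
\]
\end{prop}

\begin{proof}
The function $D(\cdot,t)$ drops by one at each discrepancy and is constant elsewhere. The site $X(t)$ is a discrepancy, so the equivalence holds with $\ell_t=-D(X(t),t)$. By~\eqref{eqCount}, $\ell_t$ is the number of occupied discrepancies to the left of $X(t)$ minus the number of empty ones to its right. The first number is at most the number of inversions when $X(t)$ counts as a hole. The second is at most the number of inversions when it counts as a particle. Lemma~\ref{lemInv} applies to both.
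\end{proof}

We will use this as follows. Suppose $a_t\to\infty$ and $D(x,t)/a_t$ has a limit law with no atom at $0$. Then the events $\{X(t)>x\}$ and $\{D(x,t)>0\}$ differ by a set of vanishing probability.

\section{Main asymptotic results}\label{secMain}

\subsection{One shock between two blocks}

Let $M_\pm=M_\pm(t)$ be positive integers. Start with particles on $z<-M_-$ and on $1\le z\le M_+$, and a second class particle at $0$. Set
\[
M=M_-+M_+,\qquad v=\frac{M_--M_+}{M},\qquad x_T=v\Big(T-\frac M2\Big).
\]
Here $x_T$ is the hydrodynamic position of the shock at time $T$. The two characteristics that reach it have velocities $v\pm M/(2T)$.

\begin{thm}\label{thmBlocks}
Let $q\ge0$, assume $v\to\bar v\in(-1,1)$, and fix $0<\tau_1<\dots<\tau_n$. The following limits hold in distribution as $t\to\infty$.

(a) Suppose $M/t^{2/3}\to\infty$ and $M/t\to m\ge0$, with $|\bar v|+m/(2\tau_1)<1$. Then
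\[
\Big(\frac{M\,(X(\tau_it)-x_{\tau_it})}{(\tau_it)^{4/3}}\Big)_{i\le n}\Longrightarrow
\Big(\sigma\big(\bar v+\tfrac m{2\tau_i}\big)\xi_i-\sigma\big(\bar v-\tfrac m{2\tau_i}\big)\xi_i'\Big)_{i\le n},
\]
where the $2n$ variables $\xi_i,\xi_i'$ are independent and GUE Tracy--Widom distributed.

(b) Suppose $M_+=\lfloor at^{2/3}\rfloor$ and $M_-=\lfloor bt^{2/3}\rfloor$ with $a,b>0$. With $\mathcal A$ the Airy$_2$ process,
\[
\frac{M\,(X(t)-x_t)}{t^{4/3}}\Longrightarrow\sigma(\bar v)\Big(\mathcal A\Big(\frac{a+b}{\kappa(\bar v)}\Big)-\mathcal A(0)\Big).
\]

(c) Suppose $M\to\infty$ and $M/t^{2/3}\to0$. With a single standard Gaussian variable $G$,
\[
\Big(\frac{\sqrt M\,(X(\tau_it)-x_{\tau_it})}{\tau_it}\Big)_{i\le n}\Longrightarrow\sqrt{1-\bar v^2}\,(G,\dots,G).
\]
\end{thm}

\begin{remark}
For $q=0$, $n=1$, $M_+=\lfloor at^\delta\rfloor$ and $M_-=\lfloor bt^\delta\rfloor$, parts (a) and (c) are the one-shock laws of~\cite{BF22}. In the 2020 preprint the coefficient of $t^\delta$ in the centering for $2/3<\delta<1$ is printed as $(a+b)/2$. The correct value is $(a-b)/2$; for $a=b$ it has to vanish by particle-hole symmetry.
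\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmBlocks}]
Put $y_-=-M_--1$ and $y_+=M_+$, and normalize $h_0(0)=0$. Then~\eqref{eqHpm} gives
\[
h^-=h(y_-,0;\cdot,\cdot)-M_--1,\qquad h^+=h(y_+,0;\cdot,\cdot)-M_+ .
\]
Write $\hat h_\pm=\hat h(y_\pm,0;x,T)$. Since $H$ is quadratic on $[-1,1]$, for $|x-y_\pm|\le T$ we get
\begin{equation}\label{eqD}
2D(x,T)=T^{1/3}(\hat h_+-\hat h_-)-\frac MT(x-x_T)+O(1).
\end{equation}

\emph{(a)} Take $T=\tau_it$ and $x=x_T+s_iT^{4/3}/M$. Then $2D/T^{1/3}=\hat h_+-\hat h_--s_i+o(1)$. The $2n$ segments involved have velocities
\[
v\pm\frac M{2\tau_it}+o(t^{-1/3}).
\]
These stay in a compact subset of $(-1,1)$, and any two differ by at least $cM/t\gg t^{-1/3}$. By Theorem~\ref{thmDecoupling} and~\eqref{eqTW}, the $2n$ rescaled heights converge to independent multiples of GUE variables. Proposition~\ref{propSecond} gives the claim.

\emph{(b)} Take $T=t$ and $x=x_t+st^{4/3}/M$. By~\eqref{eqSym}, the pair $\hat h_\pm$ has the law of the pair $\hat h(0,0;x-y_\pm,t)$. We have $v=\bar v+O(t^{-2/3})$, so $(x-y_\pm-\bar vt)/t^{2/3}$ converge to two limits at distance $a+b$. Apply~\eqref{eqSheet}, the stationarity of $\mathcal A$, and Proposition~\ref{propSecond}.

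\emph{(c)} Let $Y_T=\sqrt M(X(T)-x_T)/T$, where $T=\tau t$. For $x=x_T+sT/\sqrt M$, formulas \eqref{eqD} and \eqref{eqSym} and Proposition~\ref{propGauss} give
\begin{equation}\label{eqDG}
2D(x,T)/\sqrt M\Longrightarrow\sqrt{1-\bar v^2}\,G-s .
\end{equation}
Hence $Y_T\Rightarrow\sqrt{1-\bar v^2}\,G$. Now let $T'=\tau't$ with $\tau'>\tau$. It suffices to show that for all $s\in\R$ and $\e>0$,
\begin{equation}\label{eqOneSided}
\Pb(Y_T>s,\ Y_{T'}\le s-\e)\to0 .
\end{equation}
Indeed, $Y_T$ and $Y_{T'}$ have the same continuous limit law, so \eqref{eqOneSided} forces the events $\{Y_T>s\}$ and $\{Y_{T'}>s\}$ to agree asymptotically.

Let $x$ be as above and $x'=x_{T'}+(s-\e)T'/\sqrt M$. Let $h_\le$ and $h_\ge$ be the solutions started at time $T$ from the minimum of $h^+(y,T)+|\cdot-y|$ over $y\le x$ and over $y\ge x$. Proposition~\ref{propMin} gives
\begin{equation}\label{eqSplit}
\min\{h_\le,h_\ge\}(x',T')\le h^+(x',T')+O_\Pb(1).
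\end{equation}
Let $z$ be the position at time $T$ of the segment from $(y_+,0)$ to $(x',T')$. Then $x-z=\e T/\sqrt M+O(M)\gg t^{2/3}$. Apply Lemma~\ref{lemProfile}(ii) to $y\mapsto h^+(y,T)$ and, through~\eqref{eqSym}, to $y\mapsto h(y,T;x',T')$. The linear terms cancel, and with~\eqref{eqSub} we obtain, simultaneously for all $y$,
\[
h^+(y,T)+h(y,T;x',T')\ge h^+(x',T')+c|y-z|t^{-1/3}-O_\Pb(t^{1/3}).
\]
By Proposition~\ref{propConcat}, $h_\ge(x',T')-h^+(x',T')\to\infty$ in probability. So \eqref{eqSplit} holds with $h_\le$ in place of the minimum.

Since $D(\cdot,T)$ is nonincreasing, we have $h_\le\ge h^-+2D(x,T)$ at time $T$, and hence at time $T'$. Therefore
\[
D(x',T')\ge D(x,T)-O_\Pb(1).
\]
By Proposition~\ref{propSecond}, on the event in~\eqref{eqOneSided} the variable $D(x',T')$ then lies between two tight variables. By~\eqref{eqDG} this has vanishing probability.
\end{proof}

\subsection{General and colliding shocks}

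We now look near the point $(0,t)$ and let $k\ge2$ characteristics meet there. Fix $1>\alpha_1>\dots>\alpha_k>-1$ and put
\[
y_j=\lfloor-\alpha_jt\rfloor,\qquad\sigma_j=\sigma(\alpha_j),\qquad\kappa_j=\kappa(\alpha_j).
\]
The second class particle starts at $y_*$, where $y_*/t$ converges to a point of $(-\alpha_r,-\alpha_{r+1})$ for some $1\le r<k$. The deterministic profile $h_0$ may depend on $t$. We assume that its additive constant can be chosen so that the following hold.
\begin{itemize}
\item[(H1)] There are $c,C>0$ such that for all $y\in\Z$ and all large $t$,
\[
h_0(y)+tH(y/t)\ge c\min_j\langle y-y_j\rangle_t-Ct^{1/3}.
\]
\item[(H2)] For $y=y_j+\kappa_jt^{2/3}u\in\Z$ define
\[
f_j^t(u)=-\frac{h_0(y)+tH(\alpha_j)-\alpha_j(y-y_j)}{\sigma_jt^{1/3}} .
\]
There are upper semicontinuous $f_j:\R\to[-\infty,\infty)$, not identically $-\infty$, with the following property. For every $u$ and every sequence $u_t\to u$ we have $\limsup f_j^t(u_t)\le f_j(u)$, and for at least one such sequence $f^t_j(u_t)\to f_j(u)$.
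\end{itemize}
Condition (H1) says that the minimizers in the Hopf--Lax formula are nondegenerate. Condition (H2) is convergence of the profile near each of them on the KPZ scale. Let $\mathcal S_1,\dots,\mathcal S_k$ be independent Airy sheets and
\[
\mathfrak h_j(w)=\sup_{u\in\R}\{f_j(u)+\mathcal S_j(u,w)\}.
\]
These are independent KPZ fixed points at time one.

\begin{thm}\label{thmGeneral}
Let $q\ge0$ and assume (H1) and (H2).

(a) As $t\to\infty$,
\[
\frac{X(t)}{t^{1/3}}\Longrightarrow\max_{i\le r}\ \min_{j>r}\ \frac{\sigma_i\mathfrak h_i(0)-\sigma_j\mathfrak h_j(0)}{\alpha_i-\alpha_j}.
\]

(b) Let $k=2$, $v=\frac12(\alpha_1+\alpha_2)$ and $\Delta=\alpha_1-\alpha_2$. In the sense of finite dimensional distributions in $\theta\in\R$,
\[
\frac{X(t+\theta t^{2/3})-v\theta t^{2/3}}{t^{1/3}}\Longrightarrow
\frac1\Delta\Big[\sigma_1\mathfrak h_1\Big(-\frac{\Delta\theta}{2\kappa_1}\Big)-\sigma_2\mathfrak h_2\Big(\frac{\Delta\theta}{2\kappa_2}\Big)\Big].
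\]
\end{thm}

\begin{remark}
At the right end of a block of particles, $f_j(0)=0$ and $f_j=-\infty$ elsewhere, so $\mathfrak h_j(0)$ has the GUE law. Three such sources with $r=2$ give the colliding shocks of~\cite{BF22}, now for every $q$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
We observe at time $t'=t+\theta t^{2/3}$ and position $x=v\theta t^{2/3}+st^{1/3}$. In case (a) we take $\theta=0$, and $v$ and the constant $\gamma$ below play no role. In case (b), $\gamma=\frac12(1-\alpha_j^2)+v\alpha_j$ is the same for $j=1,2$. Put $w_j=(v-\alpha_j)\theta/\kappa_j$ and
\[
F(y)=t^{-1/3}\big(h_0(y)+h(y,0;x,t')-\gamma\theta t^{2/3}\big).
\]
By Proposition~\ref{propConcat}, $2D(x,t')/t^{1/3}=\min_{y\ge y_*}F(y)-\min_{y\le y_*}F(y)+o_\Pb(1)$.

\emph{Step 1: Far from the sources.} The partial derivatives of $(x,t)\mapsto tH((x-y)/t)$ are bounded Lipschitz functions of $(x-y)/t$, constant on each side of $[-1,1]$. Hence for each $j$, each $\e>0$ and all $y$,
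\begin{align*}
\big|t'H((x-y)/t')-tH(y/t)-\gamma\theta t^{2/3}\big|&\le Ct^{1/3}+C\min\{|y-y_j|t^{-1/3},t^{2/3}\}\\
&\le\e\langle y-y_j\rangle_t+C_\e t^{1/3}.
\end{align*}
Combine this with (H1), \eqref{eqSym}, and Lemma~\ref{lemProfile}(i) for the $k$ velocities $(x-y_j)/t'$. Taking $\e$ small, we get, simultaneously for all $y$,
\begin{equation}\label{eqFar}
F(y)\ge\tfrac c2t^{-1/3}\min_j\langle y-y_j\rangle_t-O_\Pb(1).
\end{equation}

\emph{Step 2: Near the sources.} Let $\mathcal S^t_j$ be the left side of~\eqref{eqSheet} for $\alpha=\alpha_j$, with the origin moved to $y_j$. Each $\mathcal S_j^t$ converges to an Airy sheet. By Theorem~\ref{thmDecoupling} the limits are independent.

Let $y=y_j+\kappa_jt^{2/3}u$. The line through $(y,0)$ and $(x,t')$ is at position $\kappa_jw_jt^{2/3}+O(t^{1/3})$ at time $t$. Lemma~\ref{lemSlow} and the tightness of $\mathcal S_j^t$ give
\[
\hat h(y,0;x,t')=-\sigma_j\big(\mathcal S^t_j(u,w_j)+(u-w_j)^2\big)+o_\Pb(1).
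\]
Both sides are tight as functions of $u$, the left one by~\eqref{eqSheet} at time $t'$. So the estimate is uniform for bounded $u$. Also, using $\kappa_j^2=2\sigma_j$,
\[
t'H\Big(\frac{x-y}{t'}\Big)=tH(\alpha_j)-\alpha_j(y-y_j)+\gamma\theta t^{2/3}+t^{1/3}\big(\alpha_js+\sigma_j(u-w_j)^2+o(1)\big).
\]
Thus, uniformly for bounded $u$,
\begin{equation}\label{eqNear}
F(y)=\alpha_js-\sigma_j\big(f_j^t(u)+\mathcal S^t_j(u,w_j)\big)+o_\Pb(1).
\end{equation}

\emph{Step 3: Conclusion.} Along any sequence of times, realize the convergence of the sheets almost surely. By (H2), the limit points of $\max_{|u|\le R}(f^t_j+\mathcal S_j^t)$ lie between the suprema of $f_j+\mathcal S_j$ over $|u|<R$ and over $|u|\le R$. By~\eqref{eqFar}, the points $y$ outside these $k$ windows become irrelevant as $R\to\infty$. Window $j$ lies to the left of $y_*$ exactly when $j\le r$. Therefore, jointly for finitely many pairs $(\theta,s)$,
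\[
\frac{2D(x,t')}{t^{1/3}}\Longrightarrow\min_{j>r}\{\alpha_js-\sigma_j\mathfrak h_j(w_j)\}-\min_{i\le r}\{\alpha_is-\sigma_i\mathfrak h_i(w_i)\}.
\]
The right side is continuous and strictly decreasing in $s$. It is positive if and only if there is $i\le r$ such that $(\alpha_i-\alpha_j)s<\sigma_i\mathfrak h_i(w_i)-\sigma_j\mathfrak h_j(w_j)$ for all $j>r$. Proposition~\ref{propSecond} gives both claims.
\end{proof}

\begin{cor}
Let $0<\rho_-<\rho_+<1$ and start the second class particle at $0$. Suppose that $h_0(y)=(1-2\rho_\pm)y+O(1)$ for $\pm y\ge0$, as holds for periodic configurations. With $\chi_\pm=\rho_\pm(1-\rho_\pm)$ and independent GOE Tracy--Widom variables $\zeta_\pm$,
\[
\frac{X(t)-(1-\rho_--\rho_+)t}{t^{1/3}}\Longrightarrow\frac{\chi_-^{2/3}\zeta_--\chi_+^{2/3}\zeta_+}{2^{2/3}(\rho_+-\rho_-)} .
\]
\end{cor}

\begin{proof}
Take $\alpha_1=1-2\rho_-$ and $\alpha_2=1-2\rho_+$, and translate by $-vt$. Up to an additive constant and an error $O(1)$, the profile is $\min_j\{\alpha_j(y-y_j)-tH(\alpha_j)\}$. So (H1) follows from~\eqref{eqConvex}, and (H2) holds with $f_j=0$. Finally, $\sup_u(\mathcal A(u)-u^2)$ is $2^{-2/3}$ times a GOE variable~\cite{Jo03,CQR13}.
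\end{proof}

\section{Concatenation and comparison with the stationary process}\label{secTools}

\subsection{Concatenation up to a logarithmic error}

Given a profile $h_0$ and a finite or infinite interval $I\subset\Z$, let $h_I$ be the solution started from $\min_{y\in I}\{h_0(y)+|\cdot-y|\}$. In particular $h_\Z$ starts from $h_0$.

\begin{prop}\label{propConcat}
There is $C=C(p,q)$ such that for all $h_0$, $I$, $x$ and $t\ge2$, with probability at least $1-1/t$,
\[
0\le\min_{y\in I}\{h_0(y)+h(y,0;x,t)\}-h_I(x,t)\le C\log^2t .
\]
\end{prop}

\begin{proof}
The first inequality is~\eqref{eqSub}. For the second we may assume $I=\Z$. Indeed, replace $h_0$ by $h_I(\cdot,0)$; by the Lipschitz property, a point $y\notin I$ does no better than the nearest point of $I$.

Choose an interval $J$ of $2^n\le C't$ sites around $x$. For $C'$ large, with probability at least $1-1/(2t)$ no time-ordered chain of rings at neighboring sites leads from the boundary of $J$ to $x$ during $[0,t]$. In that case $h_\Z(x,t)=h_J(x,t)$.

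Bisect $J$ repeatedly down to single sites. Let $B$ be one of the resulting intervals, with left half $B'$ and right half $B''$. At time $0$ we have $h_B=\min\{h_{B'},h_{B''}\}$. On every bond, either $h_{B'}$ has slope $+1$ or $h_{B''}$ has slope $-1$. So $h_{B''}-h_{B'}$ is nonincreasing, and it takes even values. By Proposition~\ref{propMin} and a union bound, with probability at least $1-1/(2t)$,
\[
h_B(x,t)\ge\min\{h_{B'}(x,t),h_{B''}(x,t)\}-C''\log t\qquad\text{for all }B .
\]
Apply this over the $n=O(\log t)$ levels, and note that $h_{\{y\}}=h_0(y)+h(y,0;\cdot,\cdot)$.
\end{proof}

\subsection{Slow decorrelation}

We need the slow decorrelation of~\cite{CFP12} for varying velocities, and repeat the short argument.

\begin{lem}\label{lemSlow}
Let $\Gamma$ have duration $T\to\infty$ and velocity in $K$. Let $\Gamma'$ be obtained by moving each endpoint of $\Gamma$ along the line of $\Gamma$ by a time $o(T)$. Then $\hat h(\Gamma')-\hat h(\Gamma)=o_\Pb(1)$.
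\end{lem}

\begin{proof}
It suffices to treat the case where $\Gamma'$ is $\Gamma$ extended at one end by a segment of duration $o(T)$. We may also assume that the velocity converges. By~\eqref{eqTW}, the centered height of the short segment is $o_\Pb(T^{1/3})$. So \eqref{eqSub} gives $\hat h(\Gamma')\le\hat h(\Gamma)+o_\Pb(1)$. Both sides have the same limit law by~\eqref{eqTW}, so their difference tends to zero in probability~\cite[Lemma 4.1]{BC11}.
\end{proof}

\subsection{Comparison of increments}

For $|\beta|<1$ let $g_\beta$ be the solution with $g_\beta(0,0)=0$ and i.i.d.\ Bernoulli occupation variables $\omega$ of density $(1-\beta)/2$. At every time, $g_\beta$ is a random walk in $x$ with drift $\beta$. Let $\omega^0$ and $\omega^1$ be the processes obtained by emptying and by filling site $0$ at time $0$. Let $Q_\beta(T)$ be the site where they differ at time $T$. In the rest of this section, $h(x)=h(0,0;x,T)$.

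The following lemma replaces the comparison by geodesics used in~\cite{CP15,BF22}.

\begin{lem}\label{lemComp}
There is a random variable $N$, with exponential tails uniformly in $T$ and $\beta$, such that
\begin{align*}
h(y)-h(x)&\ge g_\beta(y,T)-g_\beta(x,T)-2N\qquad\text{for all }Q_\beta(T)\le x\le y,\\
h(y)-h(x)&\le g_\beta(y,T)-g_\beta(x,T)+2N\qquad\text{for all }x\le y<Q_\beta(T).
\end{align*}
\end{lem}

\begin{proof}
Let $\eta$ be the step process. Let $\zeta$ start full on $z\le0$ and equal to $\omega$ on $z>0$. In the triple $\omega^0\le\omega^1\le\zeta$ exactly one discrepancy is occupied, namely $Q_\beta$, and initially it is the rightmost. So the number of discrepancies to the right of $Q_\beta(T)$ is the number of inversions, which Lemma~\ref{lemInv} bounds. Since $\eta-\omega\le\zeta-\omega^0$, summing over $(x,y]$ gives the first inequality.

For the second, let $\zeta'$ start equal to $\omega$ on $z<0$ and empty on $z\ge0$. In the triple $\zeta'\le\omega^0\le\omega^1$ the only empty discrepancy is $Q_\beta$, and initially it is the leftmost. Conclude in the same way from $\omega-\eta\le\omega^1-\zeta'$.
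\end{proof}

\subsection{Lower bounds on the step profile}

Let $W$ be a centered random walk whose steps lie in an interval of length $2$. Hoeffding's lemma and the maximal inequality for the exponential supermartingale give
\begin{equation}\label{eqWalk}
\Pb(W_n\le-a-bn\text{ for some }n\ge0)\le e^{-2ab},\qquad a,b>0 .
\end{equation}

\begin{lem}\label{lemProfile}
For every $\e>0$ there are $\lambda,R\ge1$ such that the following holds for all large $T$ and all $\alpha\in K$. With probability at least $1-\e$, for all $x\in\Z$ and with $d=x-\alpha T$,
\begin{itemize}
\item[(i)] $h(x)\ge TH(x/T)-\e\langle d\rangle_T-RT^{1/3}$,
\item[(ii)] $h(x)-h(\alpha T)-\alpha d\ge\max\big\{-\e T^{1/3}-\lambda|d|T^{-1/3},\ |d|T^{-1/3}-RT^{1/3}\big\}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{(i)} If $|x|\ge(1-\delta)T$, then $h(x)\ge|x|\ge TH(x/T)-\delta^2T/2$. This is enough if $\delta$ is small in terms of $\e$ and $K$.

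For the other $x$ we use the slopes $\beta_k=\alpha+kT^{-1/3}$ with $k\in\Z$ and $|\beta_k|\le1-\delta/2$. By monotonicity $h\ge g_{\beta_k}(\cdot,T)$. By~\eqref{eqStat}, for $|x|\le T$,
\[
\E g_{\beta_k}(x,T)=TH(x/T)-\frac{(x-\beta_kT)^2}{2T}.
\]
By~\eqref{eqStat} and~\eqref{eqQ}, the variance at $x=\lfloor\beta_kT\rfloor$ is at most $CT^{2/3}$. Apply Chebyshev's inequality at this point and Kolmogorov's inequality to the increments from it. With probability at least $1-C(R'+|k|)^{-2}$ we get
\[
h(x)\ge TH(x/T)-(R'+|k|+1)T^{1/3}\qquad\text{for all }|x-\beta_kT|\le T^{2/3}.
\]
The failure probabilities sum to at most $C/R'$. Each $x$ with $|x|\le(1-\delta)T$ lies in a window with $|k|\le|d|T^{-2/3}+1$. For such $x$ we have $|d|T^{-1/3}\le\e\langle d\rangle_T+C_\e T^{1/3}$, which proves (i).

\emph{(ii)} For the first bound and $d\ge0$, take $\beta=\alpha-\frac\lambda2T^{-1/3}$. By~\eqref{eqQ}, $Q_\beta(T)\le\lfloor\alpha T\rfloor$ with probability at least $1-C\lambda^{-2}$. Use the first inequality of Lemma~\ref{lemComp}, and \eqref{eqWalk} with $a=\frac\e2T^{1/3}$ and $b=\frac\lambda2T^{-1/3}$. The bound fails with probability at most $C\lambda^{-2}+e^{-\e\lambda/2}+o(1)$. For $d\le0$ use $\beta=\alpha+\frac\lambda2T^{-1/3}$ and the second inequality.

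For the second bound, combine (i) for a small $\e$ with~\eqref{eqConvex} and with $h(\alpha T)=TH(\alpha)+O_\Pb(T^{1/3})$. The left side of (ii) is then at least $\frac c2\min\{d^2/T,|d|\}-O_\Pb(T^{1/3})$. This exceeds $|d|T^{-1/3}-RT^{1/3}$ for large $R$ and $T$.
\end{proof}

\section{Asymptotic results for the height function}\label{secHeight}

\subsection{Spatial averages}

For a segment $\Gamma$ put $U(\Gamma)=\tanh\hat h(\Gamma)$. We only use that $\tanh$ is strictly increasing, $1$-Lipschitz and bounded by $1$.

\begin{prop}\label{propAverage}
Let $\Gamma$ have duration $T\to\infty$ and velocity $\alpha\in K$, and let $U_z=U(\Gamma+(z,0))$. If $L/T^{2/3}\to\infty$, then
\[
\E\Big|\frac1L\sum_{z=1}^L(U_z-\E U_z)\Big|\to0 .
\]
\end{prop}

The corresponding statement for the stationary process follows from an exact covariance formula. To transfer it, we use that a stationary profile imitates a step with positive probability. An imitation argument of this type is used in~\cite{ACHb} for a different purpose.

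\begin{proof}
We may assume $\Gamma=(0,0;x,T)$ with $x=\alpha T\in\Z$. Write $g=g_\alpha$ and $Q=Q_\alpha(T)$. Let $\mathcal G$ be the $\sigma$-field generated by $g(\cdot,0)$. A bar denotes the average over $z=1,\dots,L$.

\emph{Step 1: The stationary average.} Let
\[
J_z=T^{-1/3}\big(g(x+z,T)-g(z,0)-TH(\alpha)\big).
\]
For any four random variables,
\[
2\Cov(A-B,A'-B')=\Var(A-B')+\Var(A'-B)-\Var(A-A')-\Var(B-B').
\]
With~\eqref{eqStat} this gives
\begin{align*}
T^{2/3}\Cov(J_0,J_z)&=\tfrac12(1-\alpha^2)\,\E\big[|Q-x+z|+|Q-x-z|-2|z|\big]\\
&=(1-\alpha^2)\,\E(|Q-x|-|z|)_+ .
\end{align*}
The sum over $z\in\Z$ is at most $\E(Q-x)^2\le CT^{4/3}$. Hence
\begin{equation}\label{eqVarJ}
\E\Var(\bar J\mid\mathcal G)\le\Var\bar J\le CT^{2/3}/L .
\end{equation}

\emph{Step 2: Imitating the step.} Fix $\e\in(0,1/3)$ and take $\lambda,R$ from Lemma~\ref{lemProfile}. Put
\[
\psi(u)=\min\{\lambda|u|-\e,\ R-2\e-|u|\},
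\]
and define the $\mathcal G$-measurable events
\[
A_z=\big\{g(z+y,0)-g(z,0)-\alpha y\ge T^{1/3}\psi(yT^{-2/3})\text{ for all }y\in\Z\big\}.
\]
Their common probability $\pi$ is bounded below by a constant $\pi_\e>0$ for large $T$. To see this, note that $\psi$ is continuous and $\psi(0)<0$. By Donsker's theorem, with probability bounded below, the rescaled centered walk stays above $\psi$ on $[-R-1,R+1]$ and is positive at both ends. Outside this interval $\psi(u)\le-1-(|u|-R-1)$. So by~\eqref{eqWalk} the walk then remains above $\psi$ with probability at least $(1-e^{-2})^2$.

By~\eqref{eqSym} and Lemma~\ref{lemProfile}(ii), there is an event of probability at least $1-\e$, depending only on the clocks, on which
\[
h(y,0;x,T)+\alpha y\ge h(\Gamma)-T^{1/3}\big(\psi(yT^{-2/3})+2\e\big)\qquad\text{for all }y .
\]
If $A_0$ also holds, then $\min_y\{g(y,0)+h(y,0;x,T)\}\ge h(\Gamma)-2\e T^{1/3}$. Now use Proposition~\ref{propConcat} and~\eqref{eqSub}. On $A_0$, given $\mathcal G$, we have $0\le\hat h(\Gamma)-J_0\le3\e$ with probability at least $1-\e-1/T$. Putting $V_z=\tanh J_z$, we conclude that for large $T$,
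\begin{equation}\label{eqImitate}
\E\big(|U_z-V_z|\bigm|\mathcal G\big)\le6\e\qquad\text{on }A_z .
\end{equation}

\emph{Step 3: Transfer.} Let $Y=L^{-1}\sum_z\Id_{A_z}V_z$. Given $\mathcal G$, both $Y$ and $\bar J-Y$ are nondecreasing functions of $J_1,\dots,J_L$. By~\eqref{eqFKG} their conditional covariance is nonnegative, so
\[
\Var(Y\mid\mathcal G)\le\Var(\bar J\mid\mathcal G).
\]
The $U_z$ are functions of the clocks, which are independent of $\mathcal G$. So $\pi(\bar U-\E\bar U)$ is the conditional expectation of $L^{-1}\sum_z\Id_{A_z}(U_z-\E U_z)$ given the clocks. Moreover $\E U_z=\E(U_z\mid\mathcal G)$. By Jensen's inequality, \eqref{eqImitate} and~\eqref{eqVarJ},
\begin{align*}
\pi\,\E|\bar U-\E\bar U|&\le\E\Big|\frac1L\sum_z\Id_{A_z}(U_z-\E U_z)\Big|\\
&\le\E|Y-\E(Y\mid\mathcal G)|+12\e\pi\ \le\ (CT^{2/3}/L)^{1/2}+12\e\pi .
\end{align*}
Divide by $\pi\ge\pi_\e$, let $T\to\infty$, and then let $\e\to0$.
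\end{proof}

\subsection{Decoupling of characteristics}

\begin{thm}\label{thmDecoupling}
Let $\Gamma_1,\dots,\Gamma_n$ be segments depending on $t$, with durations $T_i\to\infty$ and velocities $\alpha_i\in K$. Suppose the indices are divided into classes such that
\[
|\alpha_i-\alpha_j|\,\min\{T_i,T_j\}^{1/3}\to\infty
\]
whenever $i$ and $j$ are in different classes. Then $(\hat h(\Gamma_1),\dots,\hat h(\Gamma_n))$ is tight, and the classes are independent under every limit law.
\end{thm}

Nothing is assumed about the locations of the segments. They may cross or share endpoints.

\begin{proof}
Tightness follows from~\eqref{eqTW}.

\emph{Step 1: Covariances.} Let $1$ and $2$ be in different classes, with $T_1\le T_2$. By reflection we may assume $\Delta=\alpha_2-\alpha_1>0$. Choose an integer $L$ with $T_1^{2/3}\ll L\ll\Delta T_1$. For $1\le z\le L$ put $u_z=z/\Delta$, which is $o(T_1)$, and consider the space-time vector
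\[
e_z=(\alpha_2u_z,u_z)=(z,0)+(\alpha_1u_z,u_z).
\]
Translation by $e_z$ slides $\Gamma_2$ along its own line. It also slides $\Gamma_1+(z,0)$ along its own line onto $\Gamma_1+e_z$. By Lemma~\ref{lemSlow},
\[
U(\Gamma_2+e_z)-U(\Gamma_2)\to0,\qquad U(\Gamma_1+e_z)-U(\Gamma_1+(z,0))\to0\qquad\text{in }L^1 .
\]
The convergence is uniform in $z$, since the lemma applies to every choice $z=z(t)$. The law of the clocks is translation invariant, and rounding $e_z$ costs $o(1)$. Hence, uniformly in $z$,
\begin{align*}
\Cov\big(U(\Gamma_1),U(\Gamma_2)\big)&=\Cov\big(U(\Gamma_1+e_z),U(\Gamma_2+e_z)\big)+o(1)\\
&=\Cov\big(U(\Gamma_1+(z,0)),U(\Gamma_2)\big)+o(1).
\end{align*}
Average over $z$. Since $|U(\Gamma_2)|\le1$, Proposition~\ref{propAverage} gives $\Cov(U(\Gamma_1),U(\Gamma_2))\to0$.

\emph{Step 2: Independence.} We use Newman's argument~\cite{New80}. Let $I$ be a class. Let $F$ and $G$ be smooth functions of $(U(\Gamma_i))_{i\in I}$ and of $(U(\Gamma_j))_{j\notin I}$, with all first derivatives bounded by $1$. Put $A=\sum_{i\in I}U(\Gamma_i)$ and $B=\sum_{j\notin I}U(\Gamma_j)$. The four variables $A\pm F$ and $B\pm G$ are nondecreasing functions of the heights. By~\eqref{eqFKG}, $\Cov(A\pm F,B\pm G)\ge0$ for all choices of signs. Adding these inequalities in pairs yields
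\[
|\Cov(F,G)|\le\Cov(A,B),
\]
and the right side tends to $0$ by Step 1. So under any limit law each class is independent of the union of the others. This is joint independence.
\end{proof}

\subsection{Local Gaussian increments}

\begin{prop}\label{propGauss}
Let $x<y$ be integers depending on $T$, and put $n=y-x$ and $\alpha=(x+y)/(2T)$. Suppose that $n\to\infty$, $n/T^{2/3}\to0$ and $\alpha\to\bar\alpha\in(-1,1)$. Then
\[
\frac{h(0,0;y,T)-h(0,0;x,T)-\alpha n}{\sqrt n}\Longrightarrow\sqrt{1-\bar\alpha^2}\,G,
\]
with $G$ standard Gaussian. Note that $\alpha n=TH(y/T)-TH(x/T)$.
\end{prop}

\begin{proof}
Choose $\lambda\to\infty$ so slowly that $\lambda\sqrt n\,T^{-1/3}\to0$, and let $\beta_\pm=\alpha\pm\lambda T^{-1/3}$. By~\eqref{eqQ}, with probability tending to one, $Q_{\beta_-}(T)\le x$ and $Q_{\beta_+}(T)>y$. By Lemma~\ref{lemComp}, the increment then lies between the increments of $g_{\beta_-}$ and $g_{\beta_+}$, up to $O_\Pb(1)$. Each of these is a sum of $n$ i.i.d.\ signs with total mean $\alpha n+o(\sqrt n)$. Both satisfy the stated central limit theorem.
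\end{proof}

\appendix
\section{Results quoted from the literature}\label{app}

All statements are translated to our normalization $p-q=1$.

\paragraph{One-point law.} If the durations of the segments $\Gamma$ tend to infinity and their velocities tend to $\alpha\in(-1,1)$, then
\begin{equation}\label{eqTW}
\hat h(\Gamma)\Longrightarrow-\sigma(\alpha)\,\xi,
\end{equation}
where $\xi$ has the GUE Tracy--Widom law. This is~\cite[Theorem 3]{TW09}, which is stated for particle positions, uniformly on compact sets of directions.

\paragraph{Airy sheet.} Fix $\alpha\in(-1,1)$ and write $\sigma=\sigma(\alpha)$, $\kappa=\kappa(\alpha)$. By~\cite[Theorem 1.1]{ACHa} and its version for general $\alpha$ in Section 2 there,
\begin{equation}\label{eqSheet}
-\sigma^{-1}\hat h\big(\kappa ut^{2/3},0;\ \alpha t+\kappa wt^{2/3},t\big)-(u-w)^2\Longrightarrow\mathcal S(u,w),
\end{equation}
uniformly on compact subsets of $\R^2$. Here $\mathcal S$ is the Airy sheet of~\cite{DOV22}. It is continuous, and $\mathcal S(0,w)+w^2$ is the stationary Airy$_2$ process $\mathcal A(w)$.

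\paragraph{Stationary ASEP.} By~\cite[Theorems 1.1 and 2.1]{BS09} and the formula for the mean current,
\begin{gather}
\E g_\beta(x,T)=\beta x+\tfrac12(1-\beta^2)T,\qquad\Var g_\beta(x,T)=(1-\beta^2)\,\E|Q_\beta(T)-x|,\label{eqStat}\\
\E(Q_\beta(T)-\beta T)^2\le CT^{4/3}\qquad(T\ge1).\label{eqQ}
\end{gather}
The constant is uniform for $\beta$ in compact subsets of $(-1,1)$.

\paragraph{Color-position symmetry.} Start the multi-species ASEP with color $i$ at site $i$, smaller colors having priority. Let $\varpi(i)$ be the position of color $i$ at time $T$. Then $\varpi$ and $\varpi^{-1}$ have the same law~\cite{AAV11,BB21}. We have
\[
h(y,0;x,T)=\#\{i\le y:\varpi(i)>x\}+\#\{i>y:\varpi(i)\le x\},
\]
and inverting $\varpi$ exchanges $x$ and $y$. Together with translation and reflection invariance this gives, for fixed $x$ and $T$,
\begin{equation}\label{eqSym}
\big(h(y,0;x,T)\big)_{y\in\Z}\stackrel d=\big(h(0,0;x-y,T)\big)_{y\in\Z}.
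\end{equation}

\paragraph{FKG inequality.} For a fixed initial profile, each height is nondecreasing in the set of right rings and nonincreasing in the set of left rings. Let $F,G$ be square integrable nondecreasing functions of finitely many such heights. The Harris--FKG inequality for Poisson processes~\cite[Theorem 20.4]{LP17} gives
\begin{equation}\label{eqFKG}
\Cov(F,G)\ge0 .
\end{equation}

\end{document}
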